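# Relative toposes as sequential colimits of locales

Claude

*Autonomous unpublished manuscript*

## Conventions and notation

We work in ZFC, and "topos" means Grothendieck topos. The letter $\mathscr E$ denotes a base topos. An *$\mathscr E$-topos*, or *relative topos*, is a geometric morphism $f:\mathscr F\to\mathscr E$, and an *$\mathscr E$-locale* is a localic $\mathscr E$-topos. We do not distinguish a locale from its topos of sheaves. Limits and colimits of toposes are taken in the bicategorical sense, and colimits are conical unless we say otherwise.

A geometric morphism $p$ is a *surjection* if $p^*$ is conservative, and *connected* if $p^*$ is fully faithful. The stalk of an object $X$ at a point $q$ is written $X_q$. The 2-category of small stacks of categories on a topos $\mathscr G$ is written $\mathbf{St}(\mathscr G)$. Partial maps are denoted by $\rightharpoonup$, and $[n,\infty)$ is the set of integers $m\ge n$.

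# 1. Introduction

The purpose of this work is to show that every topos, over any base, can be recovered from one locale and one continuous map of that locale to itself. For a self-map $\sigma$ of a locale $L$, we call *tail topos* the colimit of toposes

$$\operatorname{Tail}(L,\sigma)=\operatorname{colim}\bigl(L\xrightarrow{\ \sigma\ }L\xrightarrow{\ \sigma\ }L\xrightarrow{\ \sigma\ }\cdots\bigr).$$

Its objects are the sequences of sheaves $T_0,T_1,\dots$ on $L$ equipped with isomorphisms $T_n\cong\sigma^*T_{n+1}$, subject to no further condition. We prove that every topos has this form.

The classical representation theorem, due to Joyal and Tierney [14], describes a topos by equivariant sheaves on an open localic groupoid. Joyal and Moerdijk [12, 13] refined it using a connected, locally connected cover. Butz and Moerdijk [3, 4] obtained spatial versions. Moerdijk [18] and Pronk [19] described geometric morphisms by fractions of morphisms of groupoids; see [16, 17] for recent accounts.

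Caramello and Zanfa [5] present relative toposes by stacks. They express Giraud toposes as colimits of étale toposes weighted by indexed categories, and they observe that conical colimits of étale toposes remain étale.

Each of these presentations carries a composition law, which accounts for the arrows between points. Our results show that no such structure is needed.

## 1.1 Dynamical systems for relative topos theory

One might expect sequential colimits of locales to be very special. The points of a locale form a poset, and a sequential colimit of posets is a poset. Yet the classifying topos of every group turns out to be such a colimit.

The reason is an analogue, for sheaves, of Kolmogorov's zero–one law. We use the Joyal–Moerdijk locale, which classifies a point of the topos together with a partial enumeration of its elements, and we let $\sigma$ discard the first entry of the enumeration. A sheaf which depends on no single entry does not depend on the enumeration at all. It therefore comes from the original topos.

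It matters that each entry ranges over a connected locale. For the shift on the Cantor space the law fails, and the tail topos, which we call the *Vitali topos* $\mathscr V$, is not localic. We show that $\mathscr V$ detects every failure of a geometric morphism to be localic.

## 1.2 The overall picture

Our results are the following.

1. **Representation** (Theorems 4.1.1 and 4.2.1). Every $\mathscr E$-topos is the tail topos of a self-map of an $\mathscr E$-locale. The colimit is stable under base change and also computes stacks. A topos with enough points is the tail topos of a self-map of a topological space.

2. **Localization** (Theorem 4.3.1). The 2-category of $\mathscr E$-toposes, geometric morphisms and invertible 2-cells is a localization of the ordinary category of sequences of $\mathscr E$-locales.

3. **Other shapes** (Theorem 4.4.1). Every topos is a colimit of locales of shape $I$ whenever some coslice of $I$ has no weakly terminal object. For preorders and finite categories this condition is also necessary.

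4. **Recognition of locales** (Theorem 5.2.1). A geometric morphism is localic if and only if it is right orthogonal to all base changes of the single morphism $\mathscr V\to\mathbf{Set}$.

# 2. Preliminaries

We first list the known results that we use, and then describe the locales on which the shift will act.

## 2.1 Colimits and localic morphisms

**(F1)** Small colimits of toposes exist. The underlying category of a colimit is the pseudolimit of the diagram of inverse image functors [18, §2]. Colimits over $\mathscr E$ are computed in the same way.

**(F2)** A morphism $p:\mathscr L\to\mathscr G$ is localic when every object of $\mathscr L$ is a subquotient of some $p^*A$. Such morphisms correspond to internal locales of $\mathscr G$. They are stable under composition and pullback, and $p$ is localic if a composite $gp$ is. The $\mathscr E$-locales, with their invertible 2-cells, form up to equivalence an ordinary category $\mathbf{Loc}(\mathscr E)$. See [14] and [11, A4.6, C1.6].

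**(F3)** Hyperconnected and localic morphisms form an orthogonal factorization system which is stable under pullback. Hyperconnected morphisms are connected. A topos is hyperconnected over $\mathbf{Set}$ if and only if it has exactly two subterminal objects [10].

**(F4)** An internal locale presented by an inhabited poset, with a coverage all of whose covers are inhabited, is an open surjection onto the base. So is every nonzero locale over $\mathbf{Set}$. Open surjections are stable under pullback [14, V.3, VII.1].

**(F5)** Call a site *countable* if its category is countable and its topology is generated by countably many covers. For the topos of sheaves on such a site, the points at which all representables have countable stalks are jointly conservative. This is [15, Theorem 6.2.4] combined with the Löwenheim–Skolem theorem.

A *bound* for $f:\mathscr F\to\mathscr E$ is an object $X$ such that every object of $\mathscr F$ is a subquotient of some $f^*Y\times X$. The coproduct of a generating set is a bound.

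## 2.2 Locales of partial maps

Let $X$ be an object of a topos $\mathscr G$. Order $1+X$ by making the first summand a least element $\bot$, with no other strict inequalities. We write $X_\bot\to\mathscr G$ for the topos of covariant internal diagrams on this poset. It is a Giraud topos in the sense of [5, §2.11].

As a $\mathscr G$-locale, $X_\bot$ classifies the ideals of $1+X$, that is, the *partial elements* of $X$. Its formation commutes with base change.

**Lemma 2.2.1.** *(i) The morphism $X_\bot\to\mathscr G$ is connected.*

*(ii) For $x:1\to X$, the open of $X_\bot$ on which the generic partial element is defined and equal to $x$ maps to $\mathscr G$ by an equivalence.*

*Proof.* (i) The inverse image is the constant diagram functor. It is fully faithful because the poset has a least element.

(ii) The only partial element containing $x$ is $\{x\}$, and this remains true after every base change. ∎

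For a set $K$, let $X_\bot^K$ be the product over $\mathscr G$ of $K$ copies of $X_\bot$. It classifies partial maps $K\rightharpoonup X$, and we denote the generic one by $e$.

Let $L\subseteq X_\bot^K$ be a sublocale, with projection $p:L\to\mathscr G$. A *condition* over an object $U$ of $\mathscr G$ is an arrow $u:U\to X^D$ with $D\subseteq K$ finite. We write $[u]\subseteq p^*U$ for the subobject on which $e$ is defined on $D$ and agrees with $u$. The finite partial maps form an internal base of $X_\bot^K$, and hence of $L$. Externally, this says:

> **(∗)** Every subobject of an object $p^*A$ is a union of images of composites $[u]\hookrightarrow p^*U\xrightarrow{p^*a}p^*A$, where $u$ is a condition over $U$ and $a:U\to A$.

By (F2), it follows that the objects $[u]$ generate $L$.

For $K'\subseteq K$, let $L_{K'}$ be the image of $L$ in $X_\bot^{K'}$, and let $r_{K'}:L\to L_{K'}$ be the resulting surjection.

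**Definition 2.2.2.** The sublocale $L$ is a *tail sublocale* if, for every $k\in K$, it is the pullback of a sublocale of $X_\bot^{K\setminus\{k\}}$. Equivalently,

$$L=X_\bot\times_{\mathscr G}L_{K\setminus\{k\}}\quad\text{for every }k\in K.$$

An object of $L$ is *independent of $k$* if it belongs to the essential image of $r^*_{K\setminus\{k\}}$.

The two formulations agree because the projection forgetting the coordinate $k$ has a section.

## 2.3 Locales of enumerations

For a set $R$, let $\operatorname{En}_R(X)\subseteq X_\bot^{R\times\mathbb N}$ be the sublocale defined by the axioms

$$\top\ \vdash_{x:X}\ \bigvee_{n\ge m}e(\rho,n)=x\qquad(\rho\in R,\ m\in\mathbb N).$$

These say that every element of $X$ occurs infinitely often in every row $\{\rho\}\times\mathbb N$. When there is a single row we write $\operatorname{En}(X)$. This is the locale of enumerations used by Joyal and Moerdijk [12].

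**Lemma 2.3.1.** *(i) $\operatorname{En}_R(X)$ is a tail sublocale. It is an open surjection onto $\mathscr G$, and its formation commutes with base change.*

*(ii) Let $X$ be a bound for $f:\mathscr F\to\mathscr E$. If the generic partial map $K\rightharpoonup X$ is surjective on a sublocale $L\subseteq X_\bot^K$, then $L$ is localic over $\mathscr E$.*

*Proof.* (i) Given a coordinate $(\rho,n)$, the axioms with $m>n$ imply all the others and do not mention that coordinate. So $\operatorname{En}_R(X)$ is a tail sublocale.

It is presented by the poset of finite partial maps, where for each $\rho$ and $x$ a map is covered by its extensions taking the value $x$ at one new place of the row $\rho$. These families form a coverage and are inhabited, so (F4) applies. Compatibility with base change follows from the classifying property.

(ii) Every object of $L$ is a subquotient of some $p^*A$, hence of some $p^*f^*Y\times p^*X$. By hypothesis $p^*X$ is a subquotient of the constant object $K$. So every object is a subquotient of some $(fp)^*(Y\times K)$. ∎

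# 3. The zero–one law

Throughout this chapter $L\subseteq X_\bot^K$ is a tail sublocale, and $p:L\to\mathscr G$ is assumed to be a surjection. We determine which sheaves, and then which stacks, on $L$ come from $\mathscr G$.

## 3.1 The law for sheaves

**Lemma 3.1.1.** *Let $T$ be independent of every $k\in K$. For every condition $u$ over $U$, the restriction map*

$$\operatorname{Hom}(p^*U,T)\to\operatorname{Hom}([u],T)$$

*is bijective.*

*Proof.* We argue by induction on the size of the domain $D$ of the condition. It suffices to prove that $\operatorname{Hom}([u],T)\to\operatorname{Hom}([v],T)$ is bijective when $v$ extends $u$ by one value $x:U\to X$ at a place $k\notin D$.

Put $L'=L_{K\setminus\{k\}}$ and $r=r_{K\setminus\{k\}}$, and write $T\cong r^*T'$. Then $[u]=r^*W$, where $W$ is the object of $L'$ defined by $u$. Consider the morphisms

$$L/[v]\longrightarrow L/[u]=X_\bot\times_{\mathscr G}(L'/W)\longrightarrow L'/W.$$

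By Lemma 2.2.1, applied over $L'/W$, the second is connected and the composite is an equivalence. Hence both $\operatorname{Hom}(W,T')\to\operatorname{Hom}([u],T)$ and its composite with the restriction to $[v]$ are bijective. ∎

**Theorem 3.1.2 (zero–one law).** *The functor $p^*$ is fully faithful. Its essential image consists of the objects which are independent of every $k\in K$.*

*Proof.* Every object $p^*A$ is independent of every $k$. Conversely, let $T$ be independent of every $k$, put $A=p_*T$, and consider the counit $\varepsilon:p^*A\to T$.

By Lemma 3.1.1, each arrow $[u]\to T$ extends to $p^*U$, and therefore factors through $\varepsilon$. Since the objects $[u]$ generate, $\varepsilon$ is an epimorphism.

The kernel pair of $\varepsilon$ is a subobject of $p^*(A\times A)$. By (∗), it is a union of images of arrows $[u]\to p^*(A\times A)$ induced by pairs $a,b:U\to A$. The transposes $p^*U\to T$ of such $a$ and $b$ agree on $[u]$. By Lemma 3.1.1 they are equal, so $a=b$. Thus the kernel pair is the diagonal, and $\varepsilon$ is an isomorphism.

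In particular, the counit is invertible at $p^*B$ for every $B$ in $\mathscr G$. By a triangle identity, $p^*$ inverts the unit $B\to p_*p^*B$. As $p^*$ is conservative, the unit is invertible. ∎

**Corollary 3.1.3.** *Let $J$ be a small category with an initial object $0$. Let $(K_j)_{j\in J}$ be subsets of $K$ such that*

- *$K_0=K$;*
- *$K_{j'}\subseteq K_j$ whenever there is an arrow $j\to j'$;*
- *$\bigcap_jK_j=\emptyset$.*

*Then the projections induce an equivalence $\operatorname{colim}_{j\in J}L_{K_j}\simeq\mathscr G$.*

*Proof.* Over the base $L_{K_j}$, the locale $L$ is a tail sublocale of $X_\bot^{K\setminus K_j}$, and its projection $r_{K_j}$ is a surjection. By Theorem 3.1.2, $r_{K_j}^*$ is fully faithful, and its essential image consists of the objects independent of every $k\notin K_j$.

By (F1), an object of the colimit is a family $(T_j)$ with coherent transition isomorphisms. Since $0$ is initial and every $r_{K_j}^*$ is fully faithful, evaluation at $0$ identifies the colimit with the full subcategory of $L$ on the objects lying in all these essential images.

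Each $k$ lies outside some $K_j$. So these are the objects independent of every $k$, and Theorem 3.1.2 identifies their category with $\mathscr G$. ∎

**Remark 3.1.4.** The use of connectedness to make tail invariants trivial is reminiscent of Hjorth's turbulence [9]. No result from that theory is needed here.

## 3.2 The law for stacks

Small stacks are represented by internal categories, on which inverse images can be computed; see [8, II.3] and [5, §3.4]. We use the following consequences:

- inverse image of stacks is 2-functorial in the geometric morphism;
- it commutes with hom-sheaves;
- it reflects equivalences when the morphism is a surjection;
- every object of $p^*\mathbb A$ is locally the inverse image of an object of $\mathbb A$.

Independence of $k$ is defined for stacks as it was for sheaves.

**Proposition 3.2.1.** *The 2-functor $p^*:\mathbf{St}(\mathscr G)\to\mathbf{St}(L)$ is 2-fully faithful, and its essential image consists of the stacks independent of every $k$. In the situation of Corollary 3.1.3,*

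$$\mathbf{St}(\mathscr G)\simeq\lim_j\mathbf{St}(L_{K_j}).$$

*Proof.* The section $\bot$ of $X_\bot\to\mathscr G$ is adjoint to the projection. By 2-functoriality, inverse image of stacks along this projection, or along any base change of it, is 2-fully faithful.

Let $\mathbb T$ be independent of every $k$. The proof of Lemma 3.1.1 now shows that every restriction $\mathbb T(p^*U)\to\mathbb T([u])$ is an equivalence. So the counit $\varepsilon:p^*p_*\mathbb T\to\mathbb T$ is locally essentially surjective.

Take $a,b\in\mathbb T(p^*U)$, and let $H\in L/p^*U$ be their hom-sheaf. For each $k$, write $\mathbb T\simeq r^*_{K\setminus\{k\}}\mathbb T'$. By the first paragraph, $a$ and $b$ come from objects of $\mathbb T'$, so $H$ is independent of $k$. Theorem 3.1.2 over $\mathscr G/U$ shows that $p^*p_*H\to H$ is invertible. This is the map induced by $\varepsilon$ on hom-sheaves, so $\varepsilon$ is an equivalence.

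The unit is then an equivalence, because $p^*$ reflects equivalences. The last assertion follows from the first exactly as in Corollary 3.1.3. ∎

# 4. Relative toposes as tail toposes

We now apply the zero–one law to locales of enumerations. After the representation theorem and its spatial form, we treat geometric morphisms and diagrams of other shapes.

## 4.1 The representation theorem

The *shift* $\sigma:\operatorname{En}(X)\to\operatorname{En}(X)$ is defined by $(\sigma e)(n)=e(n+1)$.

**Theorem 4.1.1.** *Let $f:\mathscr F\to\mathscr E$ be a relative topos with bound $X$, and let $L=\operatorname{En}(X)$. Then $L$ is an $\mathscr E$-locale, and the projection $L\to\mathscr F$ induces an equivalence of $\mathscr E$-toposes*

$$\operatorname{Tail}(L,\sigma)\simeq\mathscr F.$$

*This colimit is preserved by pullback along every geometric morphism $\mathscr G\to\mathscr F$, and in particular by every change of base $\mathscr E'\to\mathscr E$. Moreover,*

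$$\mathbf{St}(\mathscr F)\simeq\lim\bigl(\cdots\xrightarrow{\sigma^*}\mathbf{St}(L)\xrightarrow{\sigma^*}\mathbf{St}(L)\bigr).$$

*Proof.* By Lemma 2.3.1, $L$ is an $\mathscr E$-locale, a tail sublocale, and surjective over $\mathscr F$.

For each $n$, it is the product over $\mathscr F$ of $X_\bot^{\{0,\dots,n-1\}}$ and a copy of $\operatorname{En}(X)$ on the coordinates $[n,\infty)$. So $L_{[n,\infty)}$ is this copy. After reindexing, the map $L_{[n,\infty)}\to L_{[n+1,\infty)}$ becomes $\sigma$.

The sets $[n,\infty)$ have empty intersection, so Corollary 3.1.3 and Proposition 3.2.1 give both equivalences.

The hypothesis that $X$ is a bound served only to make $L$ localic over $\mathscr E$. The pullback of our sequence along $g:\mathscr G\to\mathscr F$ is the shift on $\operatorname{En}(g^*X)$, so the same argument shows that its colimit is $\mathscr G$. ∎

**Example 4.1.2.** Give $\{\bot,+,-\}$ the topology generated by $\{+\}$ and $\{-\}$. Consider the space of sequences in this alphabet in which both signs occur infinitely often. Let $L$ be its quotient by the involution exchanging the signs. The tail topos of the shift on $L$ is the topos of $\mathbb Z/2$-sets.

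**Remarks 4.1.3.**

(i) The proof identifies $\mathscr F$ with the intersection of the full subcategories $(\sigma^n)^*L\subseteq L$, each of which is equivalent to $L$. Thus every topos is the intersection of a decreasing sequence of localic toposes.

(ii) In [5, Chapter 8] a relative topos is presented by a stack together with a topology. Here it is presented by an internal frame of $\mathscr E$, which is a sheaf, together with one endomorphism.

(iii) The connectedness of $\operatorname{En}(X)\to\mathscr F$, and indeed its acyclicity, are due to Joyal and Moerdijk [12]. The new point is that the shift alone determines which sheaves descend.

## 4.2 The spatial setting

The locale $\operatorname{En}(X)$ need not have enough points, even if $\mathscr F$ does. As in [4], we remedy this by enumerating stalks with a larger cardinal.

**Theorem 4.2.1.** *Every topos with enough points is the tail topos of a continuous self-map of a topological space.*

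*Proof.* Choose a bound $X$ for $\mathscr F$ over $\mathbf{Set}$ and a jointly conservative set $Q$ of points. Let $\kappa$ be an infinite cardinal with $\kappa\ge|X_q|$ for all $q\in Q$, and put $K=\mathbb N\times\kappa$.

Let $\Sigma$ be the set of pairs $(q,e)$, where $q\in Q$ and $e:K\rightharpoonup X_q$ takes every value infinitely often on every row $\{n\}\times\kappa$. These pairs are points of $X_\bot^K$. Let $L$ be their joint image.

By construction $L$ has enough points. It is surjective over $\mathscr F$, since every $q\in Q$ occurs in $\Sigma$. Its generic partial map is surjective, as can be checked at the points of $\Sigma$. By Lemma 2.3.1(ii), $L$ is therefore the topos of sheaves on a sober space.

We check that $L$ is a tail sublocale. Fix $k\in K$ and put $L'=L_{K\setminus\{k\}}$. The restrictions $(q,e')$ of the members of $\Sigma$ are jointly conservative points of $L'$. The topos $X_\bot\times_{\mathscr F}L'$ consists of internal diagrams in $L'$, and isomorphisms of diagrams are detected componentwise.

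A jointly conservative family of its points is thus obtained by extending each $(q,e')$ at $k$ in all possible ways. These extensions are exactly the members of $\Sigma$, because changing one entry does not affect which values occur infinitely often. Hence $L=X_\bot\times_{\mathscr F}L'$.

Finally, reindexing the rows identifies each $L_{[n,\infty)\times\kappa}$ with $L$. Every transition map becomes the map discarding the first row, and Corollary 3.1.3 applies. ∎

## 4.3 Relative toposes as a localization

Let $\mathbf{Seq}(\mathscr E)$ be the ordinary category of sequences $S=(S_0\to S_1\to\cdots)$ in $\mathbf{Loc}(\mathscr E)$ and natural transformations between them. Write $|S|$ for the colimit of $S$ as an $\mathscr E$-topos. Let $W$ be the class of morphisms which $|-|$ sends to equivalences.

Let $\mathbf T(\mathscr E)$ be the 2-category of $\mathscr E$-toposes, geometric morphisms over $\mathscr E$ and invertible 2-cells. We form the localization $\gamma:\mathbf{Seq}(\mathscr E)\to\mathbf{Seq}(\mathscr E)[W^{-1}]$ in the sense of $\infty$-categories [6, §7.1], with the usual conventions for large categories.

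**Theorem 4.3.1.** *The colimit functor induces an equivalence*

$$\mathbf{Seq}(\mathscr E)[W^{-1}]\simeq\mathbf T(\mathscr E).$$

*Every geometric morphism $|S|\to|S'|$ over $\mathscr E$ therefore comes from a zigzag of morphisms of sequences whose backward arrows lie in $W$.*

*Proof.* Essential surjectivity is Theorem 4.1.1. Fix $\mathscr F$, let $M$ be the sequence given by that theorem, and identify $|M|$ with $\mathscr F$.

For a sequence $S$ and a morphism $\varphi:|S|\to\mathscr F$, put $S^\varphi_n=S_n\times_{\mathscr F}M_n$. This is localic over $S_n$, hence over $\mathscr E$. We obtain a span of sequences

$$S\xleftarrow{\ \pi_1\ }S^\varphi\xrightarrow{\ \pi_2\ }M,\qquad|\pi_2|\cong\varphi\circ|\pi_1|,$$

natural in the pair $(S,\varphi)$. The diagonal is cofinal in $\mathbb N\times\mathbb N$, so the stability in Theorem 4.1.1 gives

$$|S^\varphi|\simeq\operatorname{colim}_n\operatorname{colim}_m\,(S_n\times_{\mathscr F}M_m)\simeq\operatorname{colim}_nS_n.$$

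Thus $\pi_1\in W$. If $\varphi$ is an equivalence, then $\pi_2\in W$ as well. Hence every object of the localization is equivalent to one of the form $\gamma M$.

It remains to show that the map $c:A\to B$ of presheaves of spaces on $\mathbf{Seq}(\mathscr E)$ is an equivalence, where

$$A(S)=\operatorname{Map}(\gamma S,\gamma M),\qquad B(S)=\operatorname{Map}_{\mathbf T(\mathscr E)}(|S|,\mathscr F).$$

The pairs $(S,\varphi)$ form the category of elements of $B$. On this category, $\gamma(\pi_2)\gamma(\pi_1)^{-1}$ is a natural transformation from $(S,\varphi)\mapsto\gamma S$ to the constant functor at $\gamma M$. Such a transformation is the same thing as a map of presheaves $\Phi:B\to A$. The natural isomorphism $|\pi_2|\cong\varphi\circ|\pi_1|$ gives $c\Phi\simeq\mathrm{id}$.

Restriction of presheaves along $\gamma$ is fully faithful, and $A$ is the restriction of the presheaf represented by $\gamma M$. By the Yoneda lemma, $\Phi c$ is determined by its value at $\mathrm{id}_M$. This value is $\gamma(\pi_2)\gamma(\pi_1)^{-1}$, for the two projections $M\times_{\mathscr F}M\to M$. The diagonal is a common section of these projections, so the value is the identity. Hence $\Phi c\simeq\mathrm{id}$. ∎

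**Remarks 4.3.2.**

(i) The corresponding results of [18, 19] start from localic groupoids. In Theorem 4.3.1 we start from a 1-category, and all isomorphisms between geometric morphisms are created by the localization.

(ii) Non-invertible 2-cells can also be recovered. A 2-cell between morphisms $\mathscr G\to\mathscr F$ is a morphism $\mathscr G\times\mathbb S\to\mathscr F$, where $\mathbb S$ is the Sierpiński space. Moreover $|S\times\mathbb S|\simeq|S|\times\mathbb S$ by (F1), because forming arrow categories commutes with pseudolimits.

## 4.4 Diagrams of other shapes

Call a small category $I$ *universal* if every topos is the colimit of a diagram of locales of shape $I$. Recall that an object is *weakly terminal* if it receives an arrow from every object.

**Theorem 4.4.1.** *(i) Suppose that some coslice $i/I$ has no weakly terminal object. Then every $\mathscr E$-topos is the colimit of a diagram $I\to\mathbf{Loc}(\mathscr E)$.*

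*(ii) A preorder is universal if and only if some upper set $\{j:j\ge i\}$ has no greatest element.*

*(iii) A finite category is universal if and only if some span in it has no cocone.*

*Proof.* (i) Put $J=i/I$ and $R=\operatorname{Ob}J$. Let $X$ be a bound for $\mathscr F$, and set

$$L=\operatorname{En}_R(X),\qquad K_j=\{\rho\in R:\text{there is an arrow }j\to\rho\}\times\mathbb N.$$

The hypothesis says that $\bigcap_jK_j=\emptyset$. So $\mathscr F\simeq\operatorname{colim}_JL_{K_j}$ by Corollary 3.1.3. Each $K_j$ contains a whole row, so $L_{K_j}$ is an $\mathscr E$-locale by Lemma 2.3.1(ii).

The diagram on $I$ given by $i'\mapsto\coprod_{j:i\to i'}L_{K_j}$ has the same cocones, and hence the same colimit.

(ii) Sufficiency follows from (i). Conversely, suppose each upper set has a greatest element $t(i)$. Then $i\le j$ implies $t(i)\cong t(j)$, so each connected component has a terminal object. Every colimit of locales of this shape is then a coproduct of locales, and so is localic.

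(iii) A span out of $i$ with no cocone prevents $i/I$ from having a weakly terminal object, so sufficiency follows from (i).

Conversely, suppose that every span has a cocone. Assume for a contradiction that a diagram of locales $D$ has as colimit the topos $B\mathbb Z$ of $\mathbb Z$-sets.

We may discard the objects $i$ for which $D(i)$ is empty. The remaining category is connected, because $B\mathbb Z$ is. We may also pass to the Cauchy completion. Neither step changes the colimit or destroys the hypothesis on spans.

Any two objects now have a common target, so by finiteness there are weakly terminal objects. Choose one, $t$, for which $H=\operatorname{End}(t)$ has least cardinality. Splitting a non-identity idempotent of $t$ would give a weakly terminal object with fewer endomorphisms. So the finite monoid $H$ has no such idempotent, and is a group.

Given $a,b:i\to t$, complete this span to a cocone and map its vertex to $t$. This gives $ha=h'b$ with $h,h'\in H$. Thus $H$ acts transitively on each nonempty set $I(i,t)$, and the full subcategory on $t$ is final in the ordinary sense.

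By (F1), both the hom-sets of $\operatorname{colim}D$ and its frame of subterminals are limits of sets over $I^{\mathrm{op}}$. Finality therefore has two consequences:

- the inverse image functor from $B\mathbb Z$ to $H$-equivariant sheaves on $D(t)$ is fully faithful;
- $D(t)$ has exactly two $H$-invariant opens.

Call a nonzero open of $D(t)$ a *tile* if its translates are pairwise equal or disjoint. The translates of a tile cover $D(t)$, since their union is invariant. Every nonzero open $U$ contains a tile, namely a minimal nonzero intersection of $U$ with some of its translates.

Choose a tile $P$ whose stabilizer $H_0$ has least order. A tile $P'\le P$ has stabilizer contained in $H_0$, hence equal to it. So $P'$ is the only one of its translates which meets $P$, and $P'=P$. Thus $P$ is an atom, and $D(t)$ is the discrete space $H/H_0$.

It follows that $B\mathbb Z$ embeds fully, by an inverse image functor, in the topos of $H_0$-sets. Such an embedding preserves connected objects and their automorphism groups. But the connected object $\mathbb Z$ has infinitely many automorphisms, whereas a connected $H_0$-set is finite. This is the required contradiction. ∎

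**Remarks 4.4.2.**

(i) Pushouts, coequalizers and all directed posets without a greatest element are universal. The case of pushouts, $\mathscr F\simeq L\sqcup_{L\times_{\mathscr F}L}L$, is the one closest to the connected groupoids of [13].

(ii) Taking for $I$ the monoid $\mathbb N$, we find that every topos is also the category of pairs $(T,\,T\cong\tau^*T)$ for a self-map $\tau$ of a locale.

(iii) We have not determined all universal shapes. For infinite categories other than preorders, we prove only the sufficient condition of Theorem 4.4.1(i).

# 5. Classification of localic morphisms via the Vitali topos

In this chapter we use a particular tail topos to recognize locales among all relative toposes. Let

$$\mathscr V=\operatorname{Tail}(2^{\mathbb N},\text{shift}).$$

The projection $2^{\mathbb N}\to2^{[m,\infty)}$ is a torsor under $(\mathbb Z/2)^m$. Hence $\mathscr V$ is the topos of equivariant sheaves for the action of $\bigoplus_{\mathbb N}\mathbb Z/2$ on the Cantor space.

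Forming equivariant sheaves for a discrete group acting on a locale commutes with base change. So, for every locale $Z$,

$$Z\times\mathscr V\simeq\operatorname{colim}_m\,(Z\times2^{[m,\infty)}).$$

The action has only two invariant opens. By (F3), $\mathscr V\to\mathbf{Set}$ is hyperconnected.

## 5.1 The countable setting

For a topos $\mathscr F$ with a small site, let $X$ be the coproduct of the sheafified representables. Let $X_0\subseteq X$ be the union of those subobjects of $X$ which are subterminal. Then $\mathscr F$ is localic if and only if $X_0=X$.

**Lemma 5.1.1.** *Let $\mathscr F$ be a non-localic topos with a countable site, and let $Z=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$. There is a geometric morphism $g:Z\times\mathscr V\to\mathscr F$ which does not factor through the projection to $Z$.*

*Proof.* Let $p:L=\operatorname{En}(X)\to\mathscr F$ be the projection. The points of the locale $L$ are the pairs $(q,e)$, where $q$ is a point of $\mathscr F$ and $e:\mathbb N\rightharpoonup X_q$ takes each value infinitely often.

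By (∗), a base of $L$ is given by the opens $[D,U]$, for finite $D\subseteq\mathbb N$ and $U\subseteq X^D$. Such an open asserts that $e$ is defined on $D$ and that $e|_D\in U$. Every such $U$ is a union of images of representables under tuples of arrows of the site. So $L$ has a countable base.

*Step 1: two sequences with the same limit.* Since $X_0\ne X$, (F5) gives a point $q_\infty$ with $X_{q_\infty}$ countable and an element $x\in X_{q_\infty}\setminus(X_0)_{q_\infty}$. Choose an enumeration $e_\infty$ with $e_\infty(0)=x$. Choose a decreasing base of neighbourhoods $[D_n,U_n]$ of $(q_\infty,e_\infty)$, with $0\in D_n$.

The image of $U_n$ under the projection to the coordinate $0$ contains $x$ at $q_\infty$, so it is not subterminal. By (F5), this image has two distinct elements at some point $q_n$ with $X_{q_n}$ countable. Lift them to $(U_n)_{q_n}$, and extend the lifts to enumerations $a_n^0,a_n^1$. Then

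$$(q_n,a_n^0),\ (q_n,a_n^1)\in[D_n,U_n],\qquad a_n^0(0)\ne a_n^1(0).$$

*Step 2: construction of $g$.* Define $g_m:Z\times2^{[m,\infty)}\to L$ on points by

$$g_m(n,v)=\begin{cases}(q_n,a_n^0)&n<m,\\(q_n,a_n^{v_n})&m\le n<\infty,\\(q_\infty,e_\infty)&n=\infty.\end{cases}$$

These maps are continuous by Step 1. The map $g_m$ agrees with the composite of $g_{m+1}$ and the projection, except on the clopen set $\{m\}\times2^{[m,\infty)}$. On that set, the composites of both maps with $p$ are the constant morphism at $q_m$.

The morphisms $pg_m$ thus form a cocone, which induces $g:Z\times\mathscr V\to\mathscr F$. For finite $n$, the restriction of $g$ to $\{n\}\times\mathscr V$ is constant at $q_n$.

*Step 3: $g$ does not factor.* Suppose that it does. Then $g^*X$ is isomorphic to the inverse image of a sheaf $Y$ on $Z$. Since $\mathscr V$ is connected, for finite $n$ this isomorphism is given over $\{n\}\times\mathscr V$ by a single bijection $X_{q_n}\cong Y_n$.

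On $Z\times2^{\mathbb N}$, the value at $0$ of the generic enumeration is a global section $s$ of $g_0^*p^*X$, with $s(n,v)=a_n^{v_n}(0)$ for finite $n$. Near the point $(\infty,(0,0,\dots))$, this section must be the inverse image of a local section of $Y$.

So there is $N$ such that, for every finite $n\ge N$, the element $s(n,v)$ is the same for all $v$ beginning with $N$ zeros. Both values of $v_n$ occur among these $v$. Hence $a_n^0(0)=a_n^1(0)$, contradicting Step 1. ∎

## 5.2 The general case

**Theorem 5.2.1.** *A geometric morphism $f:\mathscr F\to\mathscr E$ is localic if and only if, for every $\mathscr E$-topos $\mathscr Z$, every morphism $\mathscr Z\times\mathscr V\to\mathscr F$ over $\mathscr E$ factors over $\mathscr E$ through the projection to $\mathscr Z$.*

*Proof.* The projection $\mathscr Z\times\mathscr V\to\mathscr Z$ is hyperconnected. So factorizations are essentially unique, and necessity follows from (F3). We prove sufficiency in two steps.

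*Step 1: the case $\mathscr E=\mathbf{Set}$.* Suppose that $\mathscr F$ is not localic, and choose a small site for it. Let $B$ be a nontrivial complete Boolean algebra which collapses the set of arrows and the set of covers of this site to countable sets. Put $\mathscr B=\mathbf{Sh}(B)$. Internally to $\mathscr B$, the topos $\mathscr F\times\mathscr B$ is presented by the same category and the same generating covers, and so by a countable site.

For $0\ne b\in B$, the topos $\mathscr F\times(\mathscr B/b)$ is not localic. Indeed, every subobject of $X\times b$ is a union of subobjects $U\times b'$, with $U\subseteq X$ and $0\ne b'\le b$. The projections $\mathscr F\times(\mathscr B/b')\to\mathscr F$ are surjections by (F4). So $U\times b'$ is subterminal only if $U$ is. All subterminal subobjects of $X\times b$ therefore lie in the proper subobject $X_0\times b$.

Now $\mathscr B$ is the category of sets of the $B$-valued model of ZFC [2]. We have just shown that the hypothesis of Lemma 5.1.1 holds there with truth value $1$. That lemma is a theorem of ZFC about sites and continuous flat functors, so it holds in this model.

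The $Z$ and $\mathscr V$ of the model are the base changes of ours, because both $Z$ and the Cantor space are spectra of fixed countable Boolean algebras. By the maximum principle we obtain a morphism

$$(Z\times\mathscr B)\times\mathscr V\to\mathscr F\times\mathscr B$$

over $\mathscr B$ which does not factor through $Z\times\mathscr B$. Its component with values in $\mathscr F$ does not factor either. So $\mathscr F$ fails the condition of the theorem.

*Step 2: an arbitrary base.* Assume that $f$ satisfies the condition. Use Theorem 4.1.1 to write $\mathscr E\simeq\operatorname{Tail}(E,\sigma)$ with $E$ a locale over $\mathbf{Set}$, and put $\mathscr F'=\mathscr F\times_{\mathscr E}E$.

Consider a morphism $\mathscr Z\times\mathscr V\to\mathscr F'$. Its component in $E$ factors through $\mathscr Z$, because $E$ is localic. This makes $\mathscr Z$ an $\mathscr E$-topos, and the component in $\mathscr F$ then factors over $\mathscr E$ by hypothesis. By Step 1, $\mathscr F'$ is localic over $\mathbf{Set}$, and hence over $E$.

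Let $h:\mathscr F\to\mathscr F_0$ be the hyperconnected part of $f$. By (F3), its pullback along $E\to\mathscr E$ is an equivalence. By the stability in Theorem 4.1.1, $\mathscr F$ and $\mathscr F_0$ are the colimits of the pullbacks of the sequence $E\to E\to\cdots$. Thus $h$ is a colimit of equivalences, and $f$ is localic. ∎

**Remarks 5.2.2.**

(i) By [10], localic morphisms are those orthogonal to all hyperconnected morphisms. Theorem 5.2.1 reduces this class of tests to one morphism and its base changes.

(ii) The parameter $\mathscr Z$ cannot be omitted. The topos of directed graphs is not localic, but it has an open point whose closed complement is also a point. Since $\mathscr V$ has only two subterminals, every morphism from $\mathscr V$ to this topos factors through one of these points.

(iii) Tail equivalence plays a comparable role in the Glimm–Effros dichotomy [7]. The coordinate functions $v\mapsto v_n$ in Lemma 5.1.1 are analogues of the central sequences of [1].
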